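\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Sq}{\square}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Deformations of $Q$-curvature in K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$Q$-curvature, K\"ahler class, rigidity, flexibility, rationally connected fibration}

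\begin{abstract}
We show that every K\"ahler class on a compact K\"ahler manifold of complex dimension at least five contains metrics whose $Q$-curvature is everywhere as large as we please, and that such metrics are dense in the class. The dimension is optimal: in complex dimension at most four, a K\"ahler metric with nonnegative $Q$-curvature on a Calabi--Yau manifold is Ricci flat. Hence the conjecture of Lin and Yuan on the $Q$-curvature rigidity of flat manifolds holds for K\"ahler metrics exactly in real dimension at most eight. At the same dimension the rigidity changes sign, and from then on it is nonpositive $Q$-curvature that forces a Calabi--Yau manifold to be Ricci flat. Below the threshold we also find a birational obstruction that scalar curvature does not detect: if a projective manifold has a K\"ahler metric with positive scalar curvature and nonnegative $Q$-curvature, then the fibers of its maximal rationally connected fibration have dimension at least two.
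\end{abstract}

\maketitle

\section{Introduction}

A metric with nonnegative Gaussian curvature on the $2$-torus is flat, as one sees from the \emph{Gauss--Bonnet Theorem}. In higher dimensions the same is true for scalar curvature. This was proved near flat metrics by Fischer and Marsden (\cite{F-M}), and for all metrics by Schoen--Yau and Gromov--Lawson (\cite{S-Y, G-L}).

Gaussian curvature has a second generalization, which goes back to Paneitz and Branson (\cite{Paneitz, Branson}). The \emph{$Q$-curvature} of a Riemannian manifold $(M^n,g)$, $n\geq3$, is
\begin{equation}\label{eqn:Q}
Q_g=-\frac{1}{2(n-1)}\Delta_gR_g-\frac{2}{(n-2)^2}|Ric_g|^2+\frac{n^2(n-4)+16(n-1)}{8(n-1)^2(n-2)^2}R_g^2 .
\end{equation}
Lin and Yuan (\cite{L-Y}) carried the deformation theory of Fischer and Marsden over to $Q$-curvature. They proved that a metric with $Q_g\geq0$ on a torus is flat if it is $C^2$-close to a flat metric, if it is locally conformally flat, or if $n=4$. This led them to the following statement.

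\begin{conjecture}[Lin--Yuan \cite{L-Y}]\label{conj:LY}
If a closed manifold $M^n$, $n\geq 3$, admits a flat metric, then every metric on $M$ with $Q_g\geq0$ is flat.
\end{conjecture}

The local theorem was extended to other conformally variational invariants in \cite{C-L-Y}. An asymptotically flat counterpart is the positive energy theorem of \cite{A-L-L}, which assumes a positive Yamabe invariant. The global theory of positive $Q$-curvature in dimensions $n\geq5$, developed by Gursky--Malchiodi, Hang--Yang, Gursky--Hang--Lin and Li (\cite{G-M, H-Y, G-H-L, Li}), also assumes that the scalar curvature or the Yamabe invariant is positive, so it does not apply to tori. We know of no published proof of, or counterexample to, Conjecture \ref{conj:LY} for any $n\neq4$.

In this article we study these questions for K\"ahler metrics. A metric in a fixed K\"ahler class depends on a single function, so there is very little room to deform it. For example, its total scalar curvature is fixed, and the corresponding rigidity of complex tori follows from one integration. For $Q$-curvature the answer depends on the dimension. Our main theorem says that in complex dimension at least five there is no obstruction to positivity of any kind.

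\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $m\geq5$. For any $K\in\R$, $1\le p<\infty$ and $\varepsilon>0$, there is a function $\varphi\in C^\infty(X)$ with $\|\varphi\|_{W^{2,p}}<\varepsilon$ such that $\omega_\varphi=\omega+\ddb\varphi$ is a K\"ahler metric and
$$Q_{\omega_\varphi}>K\quad\text{everywhere on }X.$$
Moreover, $\Lambda^{-1}\omega\leq\omega_\varphi\leq\Lambda\omega$ for a constant $\Lambda$ that depends only on $m$.
\end{theorem}

No assumption is made on the topology of $X$, on its first Chern class, or on the K\"ahler class. The bound $m\geq5$ cannot be lowered, because of the following rigidity result. It is a short consequence of a classical formula of Apte (\cite{Apte}).

\begin{theorem}\label{thm:rigidity}
Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $m\geq2$.
\begin{itemize}
\item If $m\leq4$, $c_1(X)^2\cdot[\omega]^{m-2}\leq0$ and $Q_\omega\geq0$, then $\omega$ is Ricci flat.
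\item If $m\geq5$, $c_1(X)^2\cdot[\omega]^{m-2}\geq0$ and $Q_\omega\leq0$, then $\omega$ is Ricci flat.
\end{itemize}
\end{theorem}

The two theorems together decide the K\"ahler case of Conjecture \ref{conj:LY} in every dimension.

\begin{corollary}\label{cor:flat}
Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $m\geq2$ whose underlying smooth manifold admits a flat metric.
\begin{itemize}
\item If $m\leq4$ and $Q_\omega\geq0$, then $\omega$ is flat.
\item If $m\geq5$, then the class $[\omega]$ contains metrics with positive $Q$-curvature, whereas $Q_\omega\leq0$ implies that $\omega$ is flat.
\end{itemize}
Thus Conjecture \ref{conj:LY} holds for K\"ahler metrics if and only if $n\leq8$.
\end{corollary}

The same threshold appears under the hypothesis of \cite{G-M}, where scalar curvature and $Q$-curvature are both nonnegative. A projective manifold with a K\"ahler metric of positive scalar curvature is uniruled (Heier--Wong \cite{H-W1}). Equivalently, the general fiber of its maximal rationally connected (MRC) fibration has dimension at least one. In low dimensions, $Q$-curvature gives one dimension more.

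\begin{theorem}\label{thm:MRC}
Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $2\leq m\leq4$ with $R_\omega\geq0$ and $Q_\omega\geq0$. Suppose $\omega$ is not Ricci flat. Then $X$ has no nonzero holomorphic $(m-1)$-form. If $X$ is projective, then the general fiber of its MRC fibration has dimension at least two.
\end{theorem}

This is optimal in both respects. The fibers can have dimension exactly two, and for every $m\geq5$ they can have dimension one (see Remark \ref{rmk:sharp}).

The difficulty in Theorem \ref{thm:main} is that, by the local rigidity theorem of \cite{L-Y}, no $C^2$-small perturbation of a flat metric works. We therefore start from a nonlinear model, a complete K\"ahler metric on $\C^3\times\C^{m-3}$ with positive $Q$-curvature which depends only on three real variables. Its existence comes down to the positivity of a cubic polynomial, which holds for all $m\geq 5$. We wrap a thin copy of the model around the submanifold $S^1\times S^1\times S^{2m-5}$ of a coordinate ball. This raises the $Q$-curvature on average, though not pointwise. We then place such deformations in the cells of a fine partition of $X$, and a single linear equation turns the average gain into a pointwise one.

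The plan of spreading one local deformation over a manifold comes from Lohkamp's work on negative curvature (\cite{Lohkamp}). The averaging step resembles the homogenization of Cioranescu and Murat (\cite{C-M}). The model is written in the momentum coordinates of toric K\"ahler geometry (c.f.\ \cite{Abreu, H-S}).

The article is arranged as follows. Section 2 fixes the notation. Theorem \ref{thm:rigidity} is proved in Section 3. In Section 4 we construct the model metric, and in Section 5 we prove Theorem \ref{thm:main} and Corollary \ref{cor:flat}. Section 6 contains the proof of Theorem \ref{thm:MRC} and a conjecture for general Riemannian metrics. The polynomial inequality used in Section 4 is checked in the appendix.

\section{Notations and conventions}

Manifolds are connected, $m\geq2$ is the complex dimension, and $n=2m$. In holomorphic coordinates we write
$$\omega=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad \rho=-\ddb\log\det(g_{j\bar k}),\qquad \Sq=g^{j\bar k}\partial_j\partial_{\bar k}.$$
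The Riemannian metric is $g=\omega(\cdot,J\cdot)$, its volume form is $dv=\omega^m/m!$, and $Q_\omega$, $R_\omega$ stand for $Q_g$, $R_g$. Let $\rho_1\leq\dots\leq\rho_m$ be the eigenvalues of the Ricci form $\rho$ with respect to $\omega$, and put
$$S=\sum_j\rho_j,\qquad|\rho|^2=\sum_j\rho_j^2 .$$
Then $\Delta_g=2\Sq$, $R_g=2S$ and $|Ric_g|^2=2|\rho|^2$. Hence (\ref{eqn:Q}) becomes
\begin{equation}\label{eqn:cQ}
\cQ(\omega):=(m-1)^2Q_\omega=-\alpha\,\Sq S+\gamma S^2-|\rho|^2,
\end{equation}
where
\begin{equation}\label{eqn:constants}
\alpha=\frac{2(m-1)^2}{2m-1},\qquad\gamma=1+\frac{(m-1)(m^2-5m+3)}{(2m-1)^2}.
\end{equation}
In particular,
\begin{equation}\label{eqn:signs}
\tfrac23\leq\gamma<1\ \text{ for }2\leq m\leq4,\qquad\qquad \gamma>1\ \text{ and }\ \alpha\geq\tfrac{32}{9}\ \text{ for }m\geq5 .
\end{equation}

On open subsets of $\C^m$ we identify a metric with its matrix $(g_{j\bar k})$. The identity matrix $I$ is the Euclidean metric, with Laplacian $\Sq_0$, and $\partial\bar\partial\phi$ is the matrix $(\phi_{j\bar k})$. Formula (\ref{eqn:cQ}) makes sense for any function with values in positive Hermitian matrices, and it is a smooth function of the $4$-jet. It has the form
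\begin{equation}\label{eqn:structure}
\cQ(g)=\alpha\,g^{r\bar s}g^{j\bar k}g^{p\bar q}\,\partial_r\partial_{\bar s}\partial_j\partial_{\bar k}\,g_{p\bar q}+(\text{a smooth function of the $3$-jet of }g),
\end{equation}
and it scales as
\begin{equation}\label{eqn:scaling}
\cQ\big(g(\cdot/\lambda)\big)=\lambda^{-4}\cQ(g)(\cdot/\lambda).
\end{equation}
For a matrix function $h$ and $\lambda>0$ we use the pointwise norm
$$|h|_\lambda=\sum_{j=0}^4\lambda^j|\nabla^jh| .$$

\begin{lemma}\label{lem:Taylor}
Given $0<\mu\leq1$ and $A>0$, there is a constant $C=C(m,\mu,A)$ with the following property. Let $b,b',h$ be Hermitian matrix functions such that, at some point and for some $\lambda>0$,
$$I+b\geq\mu I,\qquad I+b'\geq\mu I,\qquad|b|_\lambda,\,|b'|_\lambda\leq A,\qquad|h|_\lambda\leq\mu/2 .$$
Then at that point
\begin{align}
|\cQ(I+b)-\cQ(I+b')|&\leq C\lambda^{-4}|b-b'|_\lambda,\label{eqn:T1}\\
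|\cQ(I+b+h)-\cQ(I+b)-\cQ(I+h)|&\leq C\lambda^{-4}|b|_\lambda|h|_\lambda .\label{eqn:T2}
\end{align}
If $h=\partial\bar\partial\phi$, then also
\begin{equation}\label{eqn:T3}
|\cQ(I+h)-\alpha\,\Sq_0^3\phi|\leq C\lambda^{-4}|h|_\lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eqn:scaling}) we may take $\lambda=1$. All the jets involved lie in a fixed compact convex set on which $\cQ$ is smooth, and $\cQ(I)=0$. This gives (\ref{eqn:T1}). Integrating $\partial_t\partial_{t'}\cQ(I+tb+t'h)$ over $[0,1]^2$ gives (\ref{eqn:T2}). At $I$, the linearization of $S$ in the direction $\partial\bar\partial\phi$ is $-\Sq_0^2\phi$. So that of $\cQ$ is $\alpha\Sq_0^3\phi$, and (\ref{eqn:T3}) is Taylor's formula.
\end{proof}

\section{Rigidity phenomena of K\"ahler metrics}

We begin with the total $Q$-curvature.

\begin{proposition}\label{prop:total}
On a compact K\"ahler manifold,
\begin{equation}\label{eqn:total}
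\int_X\cQ(\omega)\,dv=(\gamma-1)\int_XS^2\,dv+\frac{4\pi^2}{(m-2)!}\,c_1(X)^2\cdot[\omega]^{m-2}.
\end{equation}
\end{proposition}

\begin{proof}
Diagonalizing $\rho$ at a point shows that $\rho^2\wedge\omega^{m-2}=(m-2)!\,(S^2-|\rho|^2)\,dv$. Since $[\rho]=2\pi c_1(X)$, we obtain Apte's formula
\begin{equation}\label{eqn:Apte}
\int_X(S^2-|\rho|^2)\,dv=\frac{4\pi^2}{(m-2)!}\,c_1(X)^2\cdot[\omega]^{m-2}.
\end{equation}
Now integrate (\ref{eqn:cQ}).
\end{proof}

Theorem \ref{thm:rigidity} is contained in the following statement, which needs only the sign of the integral.

\begin{theorem}\label{thm:rigidity2}
Let $(X,\omega)$ be a compact K\"ahler manifold. It is Ricci flat in each of the following cases:
\begin{itemize}
\item $m\leq4$, $c_1(X)^2\cdot[\omega]^{m-2}\leq0$ and $\int_XQ_\omega\,dv\geq0$;
\item $m\geq5$, $c_1(X)^2\cdot[\omega]^{m-2}\geq0$ and $\int_XQ_\omega\,dv\leq0$.
\end{itemize}
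\end{theorem}

\begin{proof}
By (\ref{eqn:signs}), both terms on the right of (\ref{eqn:total}) are nonpositive in the first case and nonnegative in the second. So both vanish. Thus $S\equiv0$, and (\ref{eqn:Apte}) gives $\rho\equiv0$.
\end{proof}

For $m\leq4$ there is a quantitative version. It bounds $c_1(X)^2\cdot[\omega]^{m-2}$ in the direction opposite to the Hodge index inequality.

\begin{corollary}
If $2\leq m\leq4$ and $Q_\omega\geq0$, then
$$\big(c_1(X)^2\cdot[\omega]^{m-2}\big)\,[\omega]^m\geq\frac{m(5m-3-m^2)}{(2m-1)^2}\,\big(c_1(X)\cdot[\omega]^{m-1}\big)^2 .$$
\end{corollary}

\begin{proof}
Apply the Cauchy--Schwarz inequality to $\int_XS^2dv$ in (\ref{eqn:total}), and use
$$\int_XS\,dv=\frac{2\pi}{(m-1)!}\,c_1(X)\cdot[\omega]^{m-1}.\qedhere$$
\end{proof}

The obstruction also passes to conformal classes.

\begin{corollary}\label{cor:conformal}
Suppose $m=3$ or $4$, $c_1(X)^2\cdot[\omega]^{m-2}\leq0$, and $\omega$ is not Ricci flat. Then no metric conformal to $g$ has both $R\geq0$ and $Q\geq0$.
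\end{corollary}

\begin{proof}
A closed manifold of dimension $n\geq5$ with $R\geq0$ and $Q\geq0$ has a nonnegative Paneitz operator (\cite{G-M}; see \cite[Lemma 2.2]{Li} for this form). Nonnegativity is conformally invariant, so $P_g\geq0$. Since $P_g1=\frac{n-4}{2}Q_g$, we get $\int_XQ_g\,dv\geq0$. This contradicts Theorem \ref{thm:rigidity2}.
\end{proof}

\section{A model metric with positive $Q$-curvature}

In this section and the next, $m\geq5$ unless stated otherwise. Let $w_1,\dots,w_m$ be the coordinates of $\C^m$, and put
$$y=(w_1+\bar w_1,\ w_2+\bar w_2,\ w_3+\bar w_3)\in\R^3 .$$
For a function $\psi$ on $\R^3$, the matrix $I+\partial\bar\partial\psi(y)$ is the block sum of $I_3+\nabla^2\psi$ and $I_{m-3}$. When it is positive, it is a K\"ahler metric, and its curvature $\cQ$ is a function of $y$, which we denote by $\cQ[\psi]$. The aim of this section is the following.

\begin{proposition}\label{prop:model}
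There are $\psi\in C^\infty(\R^3)$ and $0<\mu\leq1$ such that, on all of $\R^3$,
\begin{equation}\label{eqn:model}
I_3+\nabla^2\psi\geq\mu I_3,\qquad|\nabla^j\psi|\leq C_j(1+|y|)^{\frac32-j}\quad(j\geq0),\qquad\cQ[\psi]\geq\mu\,(1+|y|)^{-\frac92}.
\end{equation}
\end{proposition}

The exponents matter for two reasons. The lower bound for $\cQ[\psi]$ has the same order as the bound for $\nabla^6\psi$, so positivity will survive small perturbations. And $|y|^{-9/2}$ is not integrable at the origin of $\R^3$, so a thin copy of the model will have a large surplus of $Q$-curvature.

We look for a radial solution. Let $u:[0,\infty)\to[0,\infty)$ be a diffeomorphism which extends to a smooth odd function. Define
$$\Phi(y)=\int_0^{|y|}u^{-1}(t)\,dt,\qquad\psi=\Phi-\tfrac12|y|^2,\qquad r=u^{-1}(|y|),\qquad\Theta=\frac1{u'} .$$
From now on a prime denotes $d/dr$. For functions $\Theta$ and $\xi$ of $r$, set
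\begin{equation}\label{eqn:E}
s=\xi'+\frac{2\xi}{r},\qquad\cE(\Theta,\xi)=\frac{\alpha}{r^2}\,(r^2\Theta s')'+\gamma s^2-(\xi')^2-\frac{2\xi^2}{r^2}.
\end{equation}

\begin{lemma}\label{lem:radial}
The function $\Phi$ is smooth and strictly convex, and for $r>0$
\begin{equation}\label{eqn:xi}
\cQ[\psi]=\cE(\Theta,\xi),\qquad\text{where}\quad\xi=\Theta'+\frac{2\Theta}{r}-\frac2u .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is smooth because $u^{-1}$ is smooth and odd. The eigenvalues of $\nabla^2\Phi$ are $\Theta$ in the radial direction and $r/u$ in the two others.

Since $d/d|y|=\Theta\,d/dr$, the Hessian of a radial function $f$ has eigenvalues $\Theta(\Theta f')'$ and $\Theta f'/u$ in the same directions. So the eigenvalues of $\ddb f$ with respect to the metric are
$$(\Theta f')',\qquad\Theta f'/r,\qquad\Theta f'/r,$$
together with $m-3$ zeros. In particular, $\Sq f=r^{-2}(r^2\Theta f')'$.

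Take $f=\log\det\nabla^2\Phi=\log\Theta+2\log(r/u)$. Then $\Theta f'=\xi$. Hence the eigenvalues of $-\rho$ are $\xi'$, $\xi/r$, $\xi/r$ and zeros, and $S=-s$. Now use (\ref{eqn:cQ}).
\end{proof}

Replacing $u$ by a multiple $ku$, $k>0$, divides $\Theta$ and $\xi$ by $k$. It therefore does not change the sign of (\ref{eqn:xi}). The inner and outer parts of the model are explicit.

\begin{lemma}\label{lem:explicit}
The expression (\ref{eqn:xi}) is positive for
$$u=\frac{r}{\sqrt{1+r^2}}\qquad\text{and for}\qquad u=r+D,\quad D>0 .$$
In the first case the positivity holds up to $r=0$.
\end{lemma}

\begin{proof}
In the first case put $\sigma=\sqrt{1+r^2}$. Then $\Theta=\sigma^3$ and $\xi=5r\sigma$, so
$$\frac\xi r=5\sigma,\qquad\xi'=5\Big(2\sigma-\frac1\sigma\Big),\qquad r^2\Theta s'=5r^3(4r^2+5).$$
The last function is increasing, so the first term of $\cE$ is nonnegative. Since $\xi'$ and $\xi/r$ are positive, $s^2\geq(\xi')^2+2\xi^2/r^2$. Hence $\cE\geq(\gamma-1)s^2>0$.

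In the second case $\Theta=1$, and
$$\xi=\frac{2D}{r(r+D)},\qquad s=\frac{2D^2}{r^2(r+D)^2}.$$
Substituting in (\ref{eqn:E}),
$$\cE=\frac{4D^2}{r^4(r+D)^4}\Big[\alpha(6r^2+4rD+D^2)+\gamma D^2-(6r^2+8rD+3D^2)\Big].$$
This is positive because $\alpha>3$.
\end{proof}

So we have to pass from $\Theta\approx r^3$ to a constant $\Theta$. We do it in a region where the term $2/u$ in (\ref{eqn:xi}) is negligible. Let
$$\cE_0(\theta)=\cE\Big(\theta,\ \theta'+\frac{2\theta}{r}\Big).$$

\begin{lemma}\label{lem:transition}
There are $t_1>2$ and a smooth positive function $\theta$ on $(0,\infty)$ such that $\theta(r)=r^3$ for $r\leq2$, $\theta$ is constant for $r\geq t_1$, and $\cE_0(\theta)>0$ everywhere.
\end{lemma}

\begin{proof}
For a power $\theta=r^\beta$ we have $\xi=(\beta+2)r^{\beta-1}$ and $s=(\beta+2)(\beta+1)r^{\beta-2}$. Therefore
$$r^4\theta^{-2}\cE_0(\theta)=(\beta+2)\,G(\beta),$$
where
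\begin{equation}\label{eqn:G}
G(\beta)=\alpha(\beta+1)(\beta-2)(2\beta-1)+(\gamma-1)(\beta+2)(\beta+1)^2+2(\beta+2)(2\beta-1).
\end{equation}
By Lemma \ref{lem:cubic} in the appendix, $G>0$ on $[0,3]$.

Fix a smooth function $B:\R\to[0,3]$ which equals $3$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For small $\delta>0$, define $\theta$ by
$$\theta(2)=8,\qquad\frac{r\theta'}{\theta}=\beta(r):=B\big(\delta\log(r/2)\big).$$
The quantity $r^4\theta^{-2}\cE_0(\theta)$ is a fixed polynomial in $\beta$ and its first three derivatives with respect to $\log r$. It reduces to $(\beta+2)G(\beta)$ when these derivatives vanish, and they are $O(\delta)$. So it is positive for small $\delta$. Take $t_1=2e^{1/\delta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
\emph{Step 1: joining the pieces.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $L$, define
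$$\Theta(r)=L^3\,\theta(r/L)\,\big(1+\chi(r/L)\,r^{-2}\big)^{3/2},\qquad u(r)=\int_0^r\frac{dt}{\Theta(t)} .$$
For $r\leq L$ we have $\Theta=(1+r^2)^{3/2}$ and $u=r/\sqrt{1+r^2}$. So (\ref{eqn:xi}) is positive there by Lemma \ref{lem:explicit}.

For $r=Lt$ with $1\leq t\leq t_1$, put $\theta_L(t)=L^{-3}\Theta(Lt)$ and $u_L(t)=u(Lt)$. As $L\to\infty$,
$$\theta_L\to\theta\qquad\text{and}\qquad u_L(t)=\frac{L}{\sqrt{1+L^2}}+\frac1{L^2}\int_1^t\frac{d\tau}{\theta_L(\tau)}\to1$$
in $C^\infty([1,t_1])$. By (\ref{eqn:E}) and (\ref{eqn:xi}),
$$L^{-2}\,\cE(\Theta,\xi)(Lt)=\cE\Big(\theta_L,\ \frac{d\theta_L}{dt}+\frac{2\theta_L}{t}-\frac{2}{L^2u_L}\Big)(t)\longrightarrow\cE_0(\theta)(t)>0$$
uniformly. So (\ref{eqn:xi}) is positive on $[L,Lt_1]$ for large $L$.

For $r\geq Lt_1$, the function $\Theta$ equals the constant $k=L^3\theta(t_1)$. Hence $ku=r+D$, where $D=ku(Lt_1)-Lt_1$ is positive for large $L$. So (\ref{eqn:xi}) is positive there too.

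Fix such an $L$ and replace $u$ by $ku$. We obtain $\psi_0\in C^\infty(\R^3)$ with $\cQ[\psi_0]>0$ everywhere, with $I_3+\nabla^2\psi_0$ uniformly positive, and with
$$\psi_0=-D|y|+\text{const}\qquad\text{for large }|y|.$$

\emph{Step 2: slowing the decay.} Let $v\in C^\infty(\R^3)$ equal $|y|^{3/2}$ for $|y|\geq1$, and put $\psi=\psi_0-\eta v$ for small $\eta>0$. The first two properties in (\ref{eqn:model}) are clear. On functions of $y$, the operator $\Sq_0$ is the Laplacian of $\R^3$, so
$$\Sq_0^3|y|^{3/2}=\frac{15}{4}\cdot\Big(-\frac14\Big)\cdot\frac{15}{4}\,|y|^{-9/2}=-\frac{225}{64}\,|y|^{-9/2}.$$
At a point with $\lambda=|y|\geq1$, let $b=\partial\bar\partial\psi_0$ and $h=-\eta\,\partial\bar\partial v$. Then $|b|_\lambda\leq C\lambda^{-1}$ and $|h|_\lambda\leq C\eta\lambda^{-1/2}$. By (\ref{eqn:T2}) and (\ref{eqn:T3}),
$$\cQ[\psi]\geq\cQ[\psi_0]+\eta\,|y|^{-9/2}\Big(\frac{225}{64}\,\alpha-C|y|^{-1}-C\eta\Big).$$
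So there is a radius $R_0$, independent of $\eta$, such that $\cQ[\psi]\geq\eta|y|^{-9/2}$ for $|y|\geq R_0$ and all small $\eta$. On the compact set $|y|\leq R_0$ we have $\cQ[\psi]>0$ for small $\eta$, by continuity. This gives the third property.
\end{proof}

\section{Flexibility of $Q$-curvature in a K\"ahler class}

We first bend the model into a ball. Let $B_2=\{|z|<2\}\subset\C^m$, and let $dv_0$ be the volume form of $I$. Define
$$Y(z)=\big(|z_1|^2-1,\ |z_2|^2-1,\ |z_3|^2+\dots+|z_m|^2-1\big)\in\R^3,\qquad N=\{|Y|\leq\tfrac12\}.$$
Then $N$ is a compact subset of $B_2$ on which $Y$ is a submersion. The zero set of $Y$ is $S^1\times S^1\times S^{2m-5}$.

Fix a smooth function $\zeta$ on $\R^3$ which equals $1$ for $|y|\leq\frac14$ and is supported in $|y|<\frac12$. With $\psi$ as in Proposition \ref{prop:model}, put
$$\psi_\epsilon(z)=\zeta(Y(z))\,\epsilon^2\,\psi\big(Y(z)/\epsilon\big).$$
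This is a smooth function supported in $N$. By (\ref{eqn:model}), for $0<\epsilon\leq\frac12$,
\begin{equation}\label{eqn:psi_eps}
|\nabla^j\psi_\epsilon|\leq C\epsilon^{1/2}(\epsilon+|Y|)^{\frac32-j}\qquad(0\leq j\leq6).
\end{equation}

\begin{proposition}\label{prop:local}
There are constants $\delta,\epsilon_0,\Lambda_0>0$ and a function $f\in C_c^\infty(B_2)$ with $\int f\,dv_0=1$, all depending only on $m$, such that the following holds. If $0<\epsilon\leq\epsilon_0$ and $g$ is a K\"ahler metric on $B_2$ with $\|g-I\|_{C^4(B_2)}\leq\delta$, then
$$\Lambda_0^{-1}I\leq g+\partial\bar\partial\psi_\epsilon\leq\Lambda_0I\qquad\text{and}\qquad\cQ(g+\partial\bar\partial\psi_\epsilon)\geq\cQ(g)+\epsilon^{1/2}f\quad\text{on }B_2 .$$
\end{proposition}

\begin{proof}
Write $h=g-I$ and $b=\partial\bar\partial\psi_\epsilon$. We shall choose $r_0<\frac14$ and $\delta$ small, and then $\epsilon_0\leq r_0$ small.

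\emph{Step 1: points with $|Y|\leq r_0$.} Let $q$ be such a point and put $\lambda=\epsilon+|Y(q)|\leq2r_0$. The group $U(1)\times U(1)\times U(m-2)$ preserves $Y$. So we may assume that $q=(q_1,q_2,q_3,0,\dots,0)$ with $q_a>0$, and then $|q_a-1|\leq|Y(q)|$. Put $w=z-q$ and
$$\widehat Y_a=Y_a(q)+w_a+\bar w_a\qquad(a=1,2,3).$$
At $q$ we have $Y=\widehat Y$, $|\nabla Y-\nabla\widehat Y|\leq C\lambda$ and $|\nabla^2Y|\leq C$. All higher derivatives of $Y$ vanish.

Let $\Psi(y)=\epsilon^2\psi(y/\epsilon)$, so that $|\nabla^i\Psi|\leq C\epsilon^{1/2}\lambda^{3/2-i}$ at $Y(q)$. Compare the $j$-th derivatives of $\Psi\circ Y$ and $\Psi\circ\widehat Y$ at $q$ by the chain rule. The terms containing $\nabla^j\Psi$ differ by $O(\lambda\cdot\epsilon^{1/2}\lambda^{3/2-j})$. The remaining terms contain $\nabla^i\Psi$ with $i<j$, so they satisfy the same bound. Hence, with $\widehat b=\partial\bar\partial(\Psi\circ\widehat Y)$, we have at $q$
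$$|b|_\lambda+|\widehat b|_\lambda\leq C(\epsilon/\lambda)^{1/2},\qquad|b-\widehat b|_\lambda\leq C\lambda\,(\epsilon/\lambda)^{1/2},\qquad|h|_\lambda\leq C\delta .$$

The metric $I+\widehat b$ is a translated and rescaled copy of the model. By (\ref{eqn:model}) and (\ref{eqn:scaling}), $I+\widehat b\geq\mu I$, and at $q$
$$\cQ(I+\widehat b)\geq\mu\,\epsilon^{-4}(\lambda/\epsilon)^{-9/2}=\mu\,\epsilon^{1/2}\lambda^{-9/2}.$$
If $r_0$ and $\delta$ are small, then $I+b\geq\frac\mu2I$ and $I+b+h\geq\frac\mu4I$, and Lemma \ref{lem:Taylor} applies. By (\ref{eqn:T1}) and (\ref{eqn:T2}),
$$\cQ(I+b+h)-\cQ(I+h)\geq(\mu-C\lambda-C\delta)\,\epsilon^{1/2}\lambda^{-9/2}\geq\frac\mu2\,\epsilon^{1/2}\lambda^{-9/2},$$
after decreasing $r_0$ and $\delta$ once more. These two constants are now fixed.

\emph{Step 2: the other points.} Where $r_0\leq|Y|\leq\frac12$, the estimate (\ref{eqn:psi_eps}) bounds $b$ in $C^4$ by $C\epsilon^{1/2}$. For small $\epsilon$ the metric $g+b$ is thus uniformly positive there, and $|\cQ(g+b)-\cQ(g)|\leq C\epsilon^{1/2}$. Together with Step 1, this gives the bounds on $g+b$, and a constant $C_1>0$ such that
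\begin{equation}\label{eqn:gain}
\cQ(g+b)-\cQ(g)\geq\epsilon^{1/2}\Big(\frac\mu2\,(\epsilon+|Y|)^{-9/2}-C_1\Big)\qquad\text{on }N.
\end{equation}
Outside $N$ the left hand side is zero.

\emph{Step 3: the choice of $f$.} Take a nonnegative $f_0\in C_c^\infty(B_2)$ with $f_0=C_1$ on $N$. Since $Y$ is a submersion to $\R^3$, we have $\int_N|Y|^{-9/2}dv_0=\infty$. So there is a smooth function $f_1$, with compact support in $\{0<|Y|<\frac12\}$, such that
$$0\leq f_1\leq\frac\mu4\,|Y|^{-9/2}\qquad\text{and}\qquad\int f_1\,dv_0=1+\int f_0\,dv_0 .$$
If $\epsilon_0$ is small, then $f_1\leq\frac\mu2(\epsilon+|Y|)^{-9/2}$ for all $\epsilon\leq\epsilon_0$. By (\ref{eqn:gain}), the function $f=f_1-f_0$ has the required properties.
\end{proof}

The function $f$ changes sign, so Proposition \ref{prop:local} gains only on average. The next lemma shows that a rapidly oscillating error with small local averages can be removed at almost no cost.

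\begin{lemma}\label{lem:corrector}
Let $(X,\omega)$ be a compact K\"ahler manifold. Let $H_\ell$, for small $\ell>0$, be smooth functions such that
\begin{equation}\label{eqn:H}
|H_\ell|+\ell\,|\nabla H_\ell|\leq C\qquad\text{and}\qquad\Big|\int_XH_\ell\,v\,dv\Big|\leq C\ell\int_X|\nabla v|\,dv\quad\text{for all }v\in C^\infty(X),
\end{equation}
with $C$ independent of $\ell$. Then there are smooth functions $\phi_\ell$ with
$$\|\phi_\ell\|_{C^4}=O(\ell),\qquad\|\phi_\ell\|_{C^6}=O(\ell^{-1/2}),$$
and
$$\cQ(\omega+\ddb\phi_\ell)=\cQ(\omega)+H_\ell+O(\ell^{1/4})\qquad\text{uniformly on }X.$$
\end{lemma}

\begin{proof}
Taking $v=1$ shows that $H_\ell$ has mean zero. So there is a unique $\phi_\ell$ with mean zero and
$$\alpha\,\Sq^3\phi_\ell=H_\ell .$$
Fix $p>2m$. The second condition in (\ref{eqn:H}) gives $\|H_\ell\|_{W^{-1,p}}=O(\ell)$. The $L^p$ theory of the Laplacian then gives $\|\phi_\ell\|_{W^{5,p}}=O(\ell)$, and hence $\|\phi_\ell\|_{C^4}=O(\ell)$.

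The first condition gives $\|H_\ell\|_{C^{0,1/2}}=O(\ell^{-1/2})$. So $\|\phi_\ell\|_{C^6}=O(\ell^{-1/2})$ by the Schauder estimates. By interpolation, $\|\phi_\ell\|_{C^5}=O(\ell^{1/4})$. Finally, (\ref{eqn:structure}) shows that
$$\big|\cQ(\omega+\ddb\phi_\ell)-\cQ(\omega)-\alpha\Sq^3\phi_\ell\big|\leq C\big(\|\phi_\ell\|_{C^5}+\|\phi_\ell\|_{C^2}\|\phi_\ell\|_{C^6}\big)=O(\ell^{1/4}).\qedhere$$
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a constant $T>0$ with
$$\min_X\cQ(\omega)+T>(m-1)^2K+1 .$$
Below, $\ell>0$ is small, and constants may depend on $(X,\omega)$ and $T$ but not on $\ell$.

\emph{Step 1: the partition.} Let $\{p_i\}$ be a maximal $6\ell$-separated subset of $X$. Assigning each point to a nearest $p_i$ divides $X$ into measurable sets $V_i$ with
$$B(p_i,3\ell)\subset V_i\subset\overline{B(p_i,6\ell)} .$$
The larger balls have bounded overlap.

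Using a finite atlas and affine changes of coordinates, choose holomorphic coordinates $z_i$ centered at $p_i$ in which the matrix of $\omega$ equals $I$ at the origin. We can do this so that all derivatives of the matrix are bounded uniformly in $i$ and $\ell$. The coordinate ball $U_i=\{|z_i|<2\ell\}$ has Riemannian radius $2\sqrt2\,\ell\,(1+O(\ell))$. So $U_i\subset V_i$, and the $U_i$ are disjoint.

Let $f$ be the function of Proposition \ref{prop:local}. Then
$$\int_{U_i}f(z_i/\ell)\,dv=\ell^{2m}(1+O(\ell)).$$
Hence there are numbers $T_i$, with $C^{-1}\leq T_i\leq C$, such that the functions $F_i=T_i\,f(z_i/\ell)$ satisfy
$$\int_XF_i\,dv=T\,\Vol(V_i).$$

\emph{Step 2: the linear correction.} Put $H_\ell=T-\sum_iF_i$. The first condition in (\ref{eqn:H}) is clear. For the second, write $H_\ell=\sum_i(T\mathbf 1_{V_i}-F_i)$. Each summand is bounded, has mean zero, and is supported in $\overline{B(p_i,6\ell)}$. If $v_i$ denotes the mean of $v$ on this ball, then the Poincar\'e inequality gives
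$$\Big|\int_XH_\ell\,v\,dv\Big|\leq C\sum_i\int_{B(p_i,6\ell)}|v-v_i|\,dv\leq C\ell\int_X|\nabla v|\,dv .$$
So Lemma \ref{lem:corrector} gives a K\"ahler metric $\omega'=\omega+\ddb\phi_\ell$ with
\begin{equation}\label{eqn:omega'}
\cQ(\omega')=\cQ(\omega)+T-\sum_iF_i+O(\ell^{1/4}).
\end{equation}

\emph{Step 3: inserting the models.} Let $g'$ be the matrix of $\omega'$ in the coordinates $z_i$. By the bounds on $\phi_\ell$, the metric $z\mapsto g'(\ell z)$ on $B_2$ is within $O(\ell)$ of $I$ in $C^4$. Put
$$\epsilon_i=T_i^2\ell^8,\qquad\varphi=\phi_\ell+\sum_i\ell^2\,\psi_{\epsilon_i}(z_i/\ell).$$
For small $\ell$, Proposition \ref{prop:local} applies in every $U_i$. It shows that $\omega_\varphi$ is a K\"ahler metric with $\Lambda^{-1}\omega\leq\omega_\varphi\leq\Lambda\omega$, where $\Lambda=2\max\{\Lambda_0,1\}$. With (\ref{eqn:scaling}), it also shows that
$$\cQ(\omega_\varphi)\geq\cQ(\omega')+\ell^{-4}\epsilon_i^{1/2}f(z_i/\ell)=\cQ(\omega')+F_i\qquad\text{on }U_i .$$
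Outside the sets $U_i$ we have $\omega_\varphi=\omega'$, and all the $F_i$ vanish. Combining this with (\ref{eqn:omega'}),
$$\cQ(\omega_\varphi)\geq\cQ(\omega)+T-O(\ell^{1/4})>(m-1)^2K\qquad\text{on }X$$
for small $\ell$. That is, $Q_{\omega_\varphi}>K$.

It remains to estimate $\varphi$. There are $O(\ell^{-2m})$ balls $U_i$. So (\ref{eqn:psi_eps}) gives
$$\|\varphi\|_{W^{2,p}}^p\leq C\ell^p+C\max_i\int_N\Big(\frac{\epsilon_i}{\epsilon_i+|Y|}\Big)^{p/2}dv_0 .$$
This tends to $0$ with $\ell$, by dominated convergence.
\end{proof}

The application to flat manifolds follows.

\begin{proof}[Proof of Corollary \ref{cor:flat}]
By Bieberbach's theorem, a finite cover $\widetilde X$ of $X$ is diffeomorphic to $T^{2m}$. We recall why the K\"ahler manifold $\widetilde X$ is a complex torus (c.f.\ \cite{Catanese}). Its Albanese map induces an isomorphism on $H^1(\cdot\,;\mathbb Z)$, and hence on the whole cohomology ring. So it has degree one, and the K\"ahler class of $\widetilde X$ is a pullback, which rules out fibers of positive dimension. A finite holomorphic map of degree one between complex manifolds is biholomorphic.

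It follows that $c_1(X)=0$ in real cohomology. Under either sign assumption, $\omega$ is Ricci flat by Theorem \ref{thm:rigidity}. By the Bochner formula the holomorphic $1$-forms of $\widetilde X$ are then parallel, so $\omega$ is flat. For $m\geq5$, the metrics with positive $Q$-curvature are given by Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
On a flat torus, the metrics of Theorem \ref{thm:main} converge to the flat metric in every $L^p$, $p<\infty$, and remain uniformly equivalent to it. By the local rigidity theorem of \cite{L-Y}, the convergence cannot hold in $C^2$.
\end{remark}

\section{Relation between $Q$-curvature and rational curves}

Put $\sigma_q=\rho_1+\dots+\rho_q$. For a holomorphic line bundle $L$, let
$$\deg L=\frac{2\pi}{(m-1)!}\,c_1(L)\cdot[\omega]^{m-1}.$$
We need the following standard slope inequality (c.f.\ \cite{Kobayashi}). Its use for MRC fibrations follows \cite{C-D-P, H-W2}.

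\begin{lemma}\label{lem:slope}
If there is a nonzero sheaf map $L\to\Omega_X^q$, then $\deg L\leq-\int_X\sigma_q\,dv$.
\end{lemma}

\begin{proof}
Regard the map as a holomorphic section $\eta$ of $\Omega_X^q\otimes L^{-1}$. Give $L$ a Hermitian metric with curvature form $\vartheta$. The mean curvature of $\Omega_X^q$ has eigenvalues $-(\rho_{j_1}+\dots+\rho_{j_q})\leq-\sigma_q$. So the Bochner formula gives, for $t>0$,
$$\Sq\log(|\eta|^2+t)\geq(\sigma_q+\tr_\omega\vartheta)\,\frac{|\eta|^2}{|\eta|^2+t}.$$
Integrate over $X$ and let $t\to0$.
\end{proof}

The new point is that $Q$-curvature controls the integral of $\sigma_{m-1}$.

\begin{proposition}\label{prop:sigma}
Let $(X,\omega)$ be a compact K\"ahler manifold with $S\geq0$ and $Q_\omega\geq0$ which is not Ricci flat. Then $S>0$ and
$$\int_X\sigma_{m-1}\,dv\geq\frac{1-\gamma}{2}\int_XS\,dv .$$
\end{proposition}

\begin{proof}
By (\ref{eqn:cQ}),
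$$-\alpha\Sq S+\gamma S^2\geq|\rho|^2\geq0 .$$
As in \cite{G-M}, the strong maximum principle gives $S>0$ or $S\equiv0$. In the second case $\rho\equiv0$, which is excluded. Dividing by $S$ and integrating,
$$\int_X\Big(\gamma S-\frac{|\rho|^2}{S}\Big)dv\geq\alpha\int_X\frac{\Sq S}{S}\,dv=\alpha\int_X\frac{|\partial S|^2}{S^2}\,dv\geq0 .$$
On the other hand,
$$|\rho|^2\geq\rho_m^2=(S-\sigma_{m-1})^2\geq S^2-2S\sigma_{m-1}.$$
Hence $\int_X\big((\gamma-1)S+2\sigma_{m-1}\big)dv\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MRC}]
Since $m\leq4$, we have $\gamma<1$. By Proposition \ref{prop:sigma}, both $\sigma_{m-1}$ and $\sigma_m=S$ have positive integral. By Lemma \ref{lem:slope}, every line bundle with a nonzero map to $\Omega_X^{m-1}$ or $\Omega_X^m$ has negative degree. Taking the trivial bundle shows that $H^0(X,\Omega_X^{m-1})=0$.

Now let $X$ be projective, and let $X\dashrightarrow Z$ be its MRC fibration, with $Z$ smooth and projective of dimension $q$. If $q=0$ there is nothing to prove. Otherwise $Z$ is not uniruled, by Graber--Harris--Starr (\cite{G-H-S}). Hence $K_Z$ is pseudoeffective, by Boucksom--Demailly--P\u aun--Peternell (\cite{BDPP}).

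Resolve the fibration by a birational morphism $\pi:X'\to X$ and a morphism $\tau:X'\to Z$. The line bundle $L=(\pi_*\tau^*K_Z)^{**}$ is pseudoeffective, so $\deg L\geq0$. Pulling back $q$-forms gives a nonzero map $L\to\Omega_X^q$. Therefore $q\leq m-2$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $A$ be an abelian variety with a flat metric, and give $\PP^k$ the Fubini--Study metric with $\rho=\omega$. By (\ref{eqn:cQ}), the product $\PP^k\times A$ has $\cQ=\gamma k^2-k$, and its MRC fibers have dimension $k$. For $k=2$, the value of $\cQ$ is positive in every dimension. For $k=1$, it is positive exactly when $m\geq5$. So neither the conclusion nor the range of dimensions in Theorem \ref{thm:MRC} can be improved.
\end{remark}

The rigidity results of this article use the K\"ahler condition in an essential way, and they do not cover general Riemannian metrics. For $m=3,4$, Corollary \ref{cor:conformal} shows that no conformally K\"ahler metric on the complex manifold $\PP^1\times A$ has positive scalar curvature and nonnegative $Q$-curvature. The product metric on $S^2\times T^{n-2}$ has negative $Q$-curvature for $n\leq8$ and positive $Q$-curvature for $n\geq9$. This suggests the following replacement for Conjecture \ref{conj:LY}, which we are not able to prove.

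\begin{conjecture}
For $5\leq n\leq8$, no Riemannian metric on $S^2\times T^{n-2}$ has $R_g>0$ and $Q_g\geq0$.
\end{conjecture}

\appendix
\section{Positivity of the polynomial $G$}

\begin{lemma}\label{lem:cubic}
For $m\geq5$, the polynomial $G$ in (\ref{eqn:G}) is positive on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $G=\alpha P_1+(\gamma-1)P_2+2P_3$, where
$$P_1=2\beta^3-3\beta^2-3\beta+2,\qquad P_2=\beta^3+4\beta^2+5\beta+2,\qquad P_3=2\beta^2+3\beta-2 .$$

First let $0\leq\beta\leq\frac12$. Then
$$G=(1-2\beta)\big[\alpha(\beta+1)(2-\beta)-2(\beta+2)\big]+(\gamma-1)P_2 .$$
By (\ref{eqn:signs}), the bracket is at least $2\alpha-5>0$ and the last term is positive.

Now let $\beta\geq\frac12$, so that $P_3\geq0$, and put $m=5+j$. By (\ref{eqn:constants}),
\begin{align*}
\frac{(2m-1)^2}{m-1}\,G&=(72+34j+4j^2)P_1+(3+5j+j^2)P_2+\Big(40+8j+\frac2{m-1}\Big)P_3\\
&\geq G_0+jG_1+j^2G_2,
\end{align*}
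where
\begin{align*}
G_0&=147\beta^3-124\beta^2-81\beta+70,\\
G_1&=73\beta^3-66\beta^2-53\beta+62,\\
G_2&=9\beta^3-8\beta^2-7\beta+10 .
\end{align*}
All three are positive for $\beta\geq\frac12$, because
\begin{align*}
125\,G_0&=(5\beta-4)^2(735\beta+556)+(355\beta-146),\\
1000\,G_1&=(10\beta-9)^2(730\beta+654)+(5590\beta+9026),\\
36\,G_2&=(\beta+1)\big((18\beta-17)^2+71\big).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abreu} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. \textbf{9} (1998), 641--651.

\bibitem{Apte} M. Apte, \emph{Sur certaines classes caract\'eristiques des vari\'et\'es k\"ahl\'eriennes compactes}, C. R. Acad. Sci. Paris \textbf{240} (1955), 149--151.

\bibitem{A-L-L} R. Avalos, P. Laurain and J. H. Lira, \emph{A positive energy theorem for fourth-order gravity}, Calc. Var. Partial Differential Equations \textbf{61} (2022).

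\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{Branson} T. Branson, \emph{Differential operators canonically associated to a conformal structure}, Math. Scand. \textbf{57} (1985), 293--345.

\bibitem{C-D-P} F. Campana, J.-P. Demailly and T. Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, in Recent Advances in Algebraic Geometry, London Math. Soc. Lecture Note Ser. \textbf{417}, Cambridge Univ. Press, 2015, 71--91.

\bibitem{C-L-Y} J. S. Case, Y.-J. Lin and W. Yuan, \emph{Conformally variational Riemannian invariants}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8217--8254.

\bibitem{Catanese} F. Catanese, \emph{Deformation in the large of some complex manifolds, I}, Ann. Mat. Pura Appl. \textbf{183} (2004), 261--289.

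\bibitem{C-M} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{F-M} A. Fischer and J. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem{G-H-S} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{G-L} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{G-H-L} M. Gursky, F. Hang and Y.-J. Lin, \emph{Riemannian manifolds with positive Yamabe invariant and Paneitz operator}, Int. Math. Res. Not. (2016), 1348--1367.

\bibitem{G-M} M. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 2137--2173.

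\bibitem{H-Y} F. Hang and P. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least $5$}, Comm. Pure Appl. Math. \textbf{69} (2016), 1452--1491.

\bibitem{H-W1} G. Heier and B. Wong, \emph{Scalar curvature and uniruledness on projective manifolds}, arXiv:1206.2576.

\bibitem{H-W2} G. Heier and B. Wong, \emph{On projective K\"ahler manifolds of partially positive curvature and rational connectedness}, arXiv:1509.02149.

\bibitem{H-S} A. Hwang and M. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

\bibitem{Kobayashi} S. Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton Univ. Press, 1987.

\bibitem{Li} M. Li, \emph{On the positivity of Yamabe invariant and Paneitz operator}, arXiv:2608.09279.

\bibitem{L-Y} Y.-J. Lin and W. Yuan, \emph{Deformations of $Q$-curvature I}, arXiv:1512.05389.

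\bibitem{Lohkamp} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. \textbf{140} (1994), 655--683.

\bibitem{Paneitz} S. Paneitz, \emph{A quartic conformally covariant differential operator for arbitrary pseudo-Riemannian manifolds (summary)}, SIGMA \textbf{4} (2008), Paper 036.

\bibitem{S-Y} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\end{thebibliography}

\end{document}
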